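# Matsuda's surface-knot DGA: counterexamples to invariance, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsuda associated four differential graded algebras to a diagram of a surface-knot and stated that their stable tame isomorphism classes do not depend on the diagram. We show that this statement is false for every surface-knot. We correct the definition by subdividing the sheets into discs and using all branch points. We then prove invariance for all diagrams and all four variants, by one cancellation argument that covers every Roseman move. Every surface-knot has diagrams on which the corrected algebra is exactly Matsuda's.

## 1. Introduction

A surface-knot is a closed connected oriented surface $F\subset\mathbb R^4$. As in Roseman's theorem, surfaces and isotopies are smooth. Extending Ng's combinatorial knot contact homology [Ng], Matsuda [M] associated to a diagram $D$ of $F$ four differential graded algebras (DGAs) $CR^{\varepsilon\delta}(D)$, $\varepsilon,\delta\in\{+,-\}$, over $R=\mathbb Z[\mu^{\pm1}]$. Write $\sim$ for stable tame isomorphism. His main theorem reads:

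> [M, Theorem 1.1] If $D_1,D_2$ are diagrams of a surface-knot, then $CR^{\varepsilon\delta}(D_1)\sim CR^{\varepsilon\delta}(D_2)$.

The argument in [M] treats $(\varepsilon,\delta)=(-,-)$ move by move. It writes out one case of one Roseman move and outlines the rest. I know of no other proof and no correction.

The theorem cannot be proved as stated, because it is false.

**Theorem A.** Fix any $\varepsilon,\delta$.

1. The unknotted torus has two diagrams, without triple or branch points, for which $H_1(CR^{\varepsilon\delta})$ is $0$ and $R$ respectively.
2. Every surface-knot has infinitely many diagrams whose algebras $CR^{\varepsilon\delta}$ are pairwise not stably tame isomorphic.

The gap in [M] is that the pieces of sheets and double curves in the picture of a move are treated as independent labels. Two such pieces may be joined outside the picture.

To repair this, we cut the diagram along a system $W$ of auxiliary spheres, called *walls*. We apply Matsuda's formulas to the pieces, using branch points of both signs, and obtain a DGA $A^{\varepsilon\delta}(D,W)$. Call $W$ *cellular* if all the resulting sheets are discs and all the resulting double curves are arcs. Call $D$ cellular if the empty system is cellular.

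**Theorem B.** Every diagram has a cellular wall system. For cellular $W$, the stable tame isomorphism class of $A^{\varepsilon\delta}(D,W)$ depends only on the isotopy class of $F$. It is independent of $D$, $W$, $\varepsilon$ and $\delta$.

For the unmodified algebras this gives the following.

**Corollary C.** Every surface-knot has a cellular diagram without branch points. For any two such diagrams, and any signs, $CR^{\varepsilon\delta}(D_1)\sim CR^{\varepsilon'\delta'}(D_2)$.

In particular [M, Theorem 1.2], which says that the variants differ for the 2-twist spun trefoil, does not survive the correction.

The idea of the proof is that, over the ball in which a move takes place, $F$ is a stack of discs. All cells of each disc cancel except one sheet, and what remains depends only on the diagram outside the ball. No cases for orientations or signs are needed.

The only outside theorem used for Theorem B is Roseman's. Lemma 1 is Chekanov's cancellation argument [Ch], which we reprove. Lemma 2 is a general form of the destabilizations in [M, §3], organized as in discrete Morse theory [Fo]. The bracket notation is suggested by Ng's matrices [Ng] and the categorical description of knot contact homology in [BEY].

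## 2. The algebra

Our DGAs are free associative $R$-algebras on finitely many generators of degree $\ge0$. A *tame* change of generators is a sequence of substitutions $a\mapsto ua+v$, where $u\in R^\times$ and $v$ does not involve $a$. The relation $\sim$ is generated by tame changes, relabelling, and adjoining generators $a,b$ with $\partial a=b$. It preserves homology.

### Cells and labels

Let $\pi:F\to\mathbb R^3$ be the projection giving $D$. A *wall system* $W$ is a finite set of embedded 2-spheres in $\mathbb R^3$, co-oriented outward, in general position with each other and with $D$. We regard the walls as lying above all of $F$.

Let $\Gamma\subset F$ be the closure of the set of points lying under another point of $F$ or under a wall. This is a graph, possibly with closed edges. Its vertices are the branch points, of valence 1, and the *crossings*, of valence 4. A crossing is the lowest preimage of a triple point.

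The *cells* are:

- the *sheets*, which are the components of $F\setminus\Gamma$, in degree 0;
- the *edges* of $\Gamma$, in degree 1;
- the *vertices* of $\Gamma$, in degree 2.

For $W=\emptyset$ the edges are Matsuda's double curves. Cellular means that every sheet is an open disc and no edge is closed.

Edges and vertices have *labels*, some of which are called *sides*.

- An edge $x$ has two sides $u^-,u^+$, the adjacent sheets on the negative and positive side of the over-sheet $o$. Its third label is $o$. We write $x:u^-\xrightarrow{o}u^+$.
- A branch point $k$ has one side, the edge $x$ ending there. Its other label is the surrounding sheet $s$.
- A crossing $p$ has four sides
$$\alpha:b^{--}\xrightarrow{t}b^{+-},\quad \beta':b^{+-}\xrightarrow{m'}b^{++},\quad \beta:b^{--}\xrightarrow{m}b^{-+},\quad \alpha':b^{-+}\xrightarrow{t}b^{++}.$$
Its other labels are these seven sheets and the edge $z:m\xrightarrow{t}m'$. We abbreviate $b=b^{--}$ and $d=b^{++}$.

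We call $o,t,m,m',z$ the *upper* labels. Walls, and intersections of two walls, are not cells and are omitted from these lists. A label of a label of $c$ is again a label of $c$.

### Generators and differential

For each ordered pair of cells there is a generator $\langle c|c'\rangle$ of degree $\deg c+\deg c'$, except that $\langle s|s\rangle=1+\mu$ for a sheet $s$. For each edge or vertex $c$ there is also a generator $e_c$ of degree $\deg c+1$.

Regard the *bras* $\langle c|$ as a basis of a free left module and the *kets* $|c\rangle$ as a basis of a free right module. Juxtaposition pairs them. For a sheet $s$ define operators
$$M_s=1-|s\rangle\langle s|,\qquad N_s=\mu-|s\rangle\langle s|.$$
For a wall put $M=-\mu$ and $N=-1$. In both cases $MN=NM=\mu$.

We define $\partial$ on bras, kets and the $e_c$. The signed Leibniz rule then defines $\partial\langle c|c'\rangle$. Bras and kets of sheets are cycles. For an edge $x$ and a branch point $k$,
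$$\partial\langle x|=\langle u^+|+\langle u^-|N_o,\quad \partial|x\rangle=-\mu|u^+\rangle-M_o|u^-\rangle,\quad \partial e_x=\mu\langle x|u^+\rangle+\langle u^-|N_o|x\rangle, \tag{1}$$
$$\partial\langle k|=\langle x|,\qquad \partial|k\rangle=|x\rangle,\qquad \partial e_k=e_x-\mu\langle k|s\rangle+\langle s|k\rangle. \tag{2}$$

At a crossing, the two paths from $b$ to $d$ give
$$\begin{aligned}
\langle X|&=\langle\alpha|N_{m'}-\langle\beta'|,& |X\rangle&=M_{m'}|\alpha\rangle-\mu|\beta'\rangle,& e_X&=e_\alpha+e_{\beta'}-\langle\alpha|N_{m'}|\beta'\rangle,\\
\langle Y|&=\langle\beta|N_t-\langle\alpha'|,& |Y\rangle&=M_t|\beta\rangle-\mu|\alpha'\rangle,& e_Y&=e_\beta+e_{\alpha'}-\langle\beta|N_t|\alpha'\rangle.
\end{aligned}$$
The edge $z$ gives operators
$$G=|m\rangle\langle z|+\mu^{-1}N_t|z\rangle\langle m'|,\qquad H=|z\rangle\langle m|+|m'\rangle\langle z|M_t,$$
$$J=|m\rangle e_z\langle m|+\big(|m\rangle\langle z|m'\rangle+N_t|z\rangle\big)\langle z|M_t.$$
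Set
$$\begin{gathered}
\partial\langle p|=\langle X|-\langle Y|-\langle b|G,\qquad \partial|p\rangle=|X\rangle-|Y\rangle-H|b\rangle,\\
\partial e_p=e_X-e_Y+\mu\langle p|d\rangle-\mu^{-1}\langle b|\big(N_mN_t|p\rangle+G|X\rangle-J|b\rangle\big).
\end{gathered}\tag{3}$$
At a crossing under two walls, put $G=H=J=0$. Either wall may then be called $t$: exchanging them only changes the signs of $\langle p|$, $|p\rangle$ and $e_p$.

### The identity $\partial^2=0$

For (1), use $N_oM_o=\mu$. If $u^-=u^+=o=s$, then (1) becomes
$$\partial\langle x|=0,\qquad\partial|x\rangle=0,\qquad\partial e_x=\mu\langle x|s\rangle-\langle s|x\rangle. \tag{4}$$
This settles (2). At a crossing, (1) gives
$$\begin{gathered}
\partial\langle X|=\langle b|N_tN_{m'}-\langle d|,\qquad \partial|X\rangle=\mu^2|d\rangle-M_{m'}M_t|b\rangle,\\
\partial e_X=\mu^{-1}\langle b|N_tN_{m'}|X\rangle-\mu\langle X|d\rangle,\\
\partial G=N_tN_{m'}-N_mN_t,\quad \partial H=M_tM_m-M_{m'}M_t,\quad \partial J=GM_{m'}M_t-N_mN_tH.
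\end{gathered}\tag{5}$$
The identities for $X$ hold for $Y$ with $(t,m')$ replaced by $(m,t)$. Substituting these into the differential of (3), all terms cancel.

### Comparison with [M]

Take $W=\emptyset$ and omit the negative branch points. Expanding (1)–(3) then gives the definition of $CR^{--}(D)$ in [M, §2]. There $\langle c|c'\rangle$ is written $a_{**}(c,c')$, $e_c$ is written $a_*(c)$, and
$$(\alpha,\alpha',\beta,\beta',z,m,m')=(\mathbf{tb}^-,\mathbf{tb}^+,\mathbf{mb}^-,\mathbf{mb}^+,\mathbf{tm},m^-,m^+).$$

The other three variants replace (3) by the rules listed in the Appendix. We define $A^{\varepsilon\delta}(D,W)$ by using rule $(\varepsilon,\delta)$ at the triple points of $D$, and (3) at crossings involving a wall. More generally, we allow each triple point of $D$ its own rule, and write $A(D,W)$.

Call $\tau$ a *free side* of $\sigma$ if it is a side of $\sigma$ and occurs only once in the list of labels of $\sigma$. All the formulas visibly have the following property.

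**(S)** If $\tau$ is a free side of $\sigma$, then
$$\partial|\sigma\rangle=U|\tau\rangle+w,\qquad\partial\langle\sigma|=\langle\tau|U'+w'.$$
Here $U,U'$ are products of units of $R$ and operators $M_s,N_s$, and $U,U',w,w'$ involve only labels of $\sigma$ other than $\tau$. If $\sigma$ is a vertex, then also $\partial e_\sigma=\pm e_\tau+v$, where $v$ involves only $\sigma$ and its labels and does not contain $e_\tau$.

## 3. Proof of Theorem A

**Part 1.** Draw a diagram of the unknot in an open half-plane of $\mathbb R^3$, and rotate it about the boundary line. This gives a diagram of the unknotted torus, since an isotopy of the knot rotates to an isotopy of the torus.

A round circle gives one sheet and no edge. Thus $CR^{\varepsilon\delta}=R$ and $H_1=0$.

A diagram with one crossing gives one sheet $s$ and one closed edge $x$. The generators are $\langle x|s\rangle,\langle s|x\rangle$ in degree 1 and $\langle x|x\rangle,e_x$ in degree 2. By (4), all are cycles except $e_x$, and
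$$H_1=\big(R\langle x|s\rangle\oplus R\langle s|x\rangle\big)\big/\big(\mu\langle x|s\rangle-\langle s|x\rangle\big)\cong R.$$

**Part 2.** Let $n_i$ be the number of cells of degree $i$ used in $CR^{\varepsilon\delta}(D)$, and put $\chi(D)=n_0-n_1+n_2$. The number of even generators minus the number of odd generators is
$$(\chi^2-n_0)+n_1-n_2=\chi^2-\chi.$$
This number is preserved by $\sim$. So it suffices to show that $\chi(D)$ can always be increased by one.

Far from $D$, take three round spheres in $\mathbb R^3$ meeting transversely with two triple points. Lift them to three different constant heights. The highest has one sheet. The middle one has two sheets and one edge. The lowest has four sheets, four edges and two vertices. Together they contribute $1+1+2=4$ to $\chi$.

Join $F$ and the three spheres in a chain, by three thin tubes whose projections are disjoint and lie in the unbounded complementary region. Each tube merges two sheets, so the new diagram $D'$ has $\chi(D')=\chi(D)+1$.

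The spheres bound disjoint balls at their own heights. These balls and the solid tubes form a 3-ball meeting $F$ in a disc. Pushing the disc across this ball is an isotopy from $F$ to the new surface. ∎

## 4. Cancelling cells

**Lemma 1.** If $a,b$ are generators of a DGA $A$ and $\partial a=\pm b$, then $A\sim A/(a,b)$.

*Proof.* List the other generators $g_1,g_2,\dots$ by increasing degree. Suppose $g_1,\dots,g_{i-1}$ generate a sub-DGA $A'$, and let $A''$ be generated by $A'$, $a$ and $b$. As a complex,
$$A''=A'\oplus\big(A'\otimes(Ra\oplus Rb)\otimes A''\big),$$
and the second summand is contractible. For degree reasons the cycle $\partial g_i$ lies in $A''$. Hence $\partial g_i=v+\partial w$, with $v\in A'$ and $w$ in the second summand. Replace $g_i$ by $g_i-w$ and continue. At the end $A$ is a stabilization of $A/(a,b)$. ∎

A *matching* is a sequence of disjoint pairs of cells $(\sigma_1,\tau_1),\dots,(\sigma_r,\tau_r)$ such that $\tau_j$ is a free side of $\sigma_j$ and is not a label of any $\sigma_i$ with $i<j$.

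A cell $c$ is *null* in a quotient DGA if every generator having $c$ as an index vanishes there. The formulas for $\partial\langle c|$, $\partial|c\rangle$ and $\partial e_c$ then vanish too. Here a bra or ket is said to vanish when all its brackets do.

**Lemma 2.** Given a matching, let $\bar A$ be the largest quotient DGA of $A=A(D,W)$ in which all $\sigma_j$ are null.

(a) $\bar A$ is free on the generators indexed only by unmatched cells, and $A\sim\bar A$.

(b) Let $L$ be a set of cells containing the labels of its members. If every edge and vertex of $L$ is paired with a member of $L$, then all of these edges and vertices are null in $\bar A$.

*Proof.* (a) Consider the last pair $(\sigma,\tau)$. Put $|\tau'\rangle=\partial|\sigma\rangle$ and $\langle\tau'|=\partial\langle\sigma|$.

We first show that replacing the index $\tau$ by $\tau'$ in all bracket generators is tame. For a sheet $s\ne\tau$,
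$$\langle s|M_s|\tau\rangle=-\mu\langle s|\tau\rangle,\qquad \langle c|M_s|\tau\rangle=\langle c|\tau\rangle-\langle c|s\rangle\langle s|\tau\rangle\quad(c\neq s).$$
So replacing $|\tau\rangle$ by $M_s|\tau\rangle$ is tame. The same holds for $N_s=\mu M_s^{-1}$, and for adding the term $w$ of (S). Bras are treated in the same way. If $\sigma$ is a vertex, we also replace $e_\tau$ by $\partial e_\sigma$, which is tame by (S).

For $c\ne\sigma,\tau$ we now have
$$\partial\langle c|\sigma\rangle=\pm\langle c|\tau'\rangle+(\partial\langle c|)|\sigma\rangle,\qquad \partial\langle\sigma|c\rangle=\langle\tau'|c\rangle\pm\langle\sigma|(\partial|c\rangle).$$
The last term in each formula vanishes once the brackets of $\sigma$ with all cells of degree less than $\deg c$ have been killed. So we may apply Lemma 1 in the following order.

1. For $c\neq\tau$ with $\deg c\le\deg\tau$, by increasing degree, cancel $\langle c|\sigma\rangle$ with $\langle c|\tau'\rangle$, and $\langle\sigma|c\rangle$ with $\langle\tau'|c\rangle$.

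2. Cancel the generators indexed only by $\sigma$ and $\tau'$, using $\partial\langle\sigma|\sigma\rangle=\langle\tau'|\sigma\rangle\pm\langle\sigma|\tau'\rangle$.
   - If $\sigma$ is a vertex, cancel $\langle\tau'|\sigma\rangle$ with $\langle\tau'|\tau'\rangle$, then $\langle\sigma|\sigma\rangle$ with $\langle\sigma|\tau'\rangle$, and $e_\sigma$ with $\partial e_\sigma$.
   - If $\sigma$ is an edge, then by (1) and step 1, $\partial e_\sigma$ has become $\langle\tau'|\sigma\rangle$ if $\tau=u^-$, and $-\langle\sigma|\tau'\rangle$ if $\tau=u^+$. Cancel $e_\sigma$ with this generator, and $\langle\sigma|\sigma\rangle$ with the other one.

3. Treat the remaining $c$ as in step 1.

We have divided by exactly the generators with index $\sigma$ and their differentials.

The quotient is again described by bras and kets of the remaining cells. Their formulas are obtained by making $\sigma$ null and solving (S) for $\tau$. The formulas of $\sigma_1,\dots,\sigma_{r-1}$ are unchanged, since $\tau$, and hence $\sigma$, is not among their labels. So we can repeat the argument with the preceding pair.

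(b) Only the edges $\tau_j\in L$ need attention. We use induction on $j$. Any other edge among the labels of $\sigma_j$ is some $\sigma_i$, or some $\tau_i$ with $i<j$, and so is null. Thus the degree-one terms $w,w'$ in (S) vanish. Since $U,U'$ are invertible, $|\tau_j\rangle$ and $\langle\tau_j|$ vanish. Then $v$ vanishes, and so does $e_{\tau_j}$. ∎

**Lemma 3.** Suppose a disc is subdivided by a graph, every component of which reaches the boundary. Choose one region as the *root*. The other regions, and the interior edges and vertices, can be arranged into pairs that satisfy the conditions for a matching if upper labels are ignored.

*Proof.* Choose a forest in the graph that joins each interior vertex to the boundary by a unique path. Cutting along the forest leaves a disc. The remaining edges are non-crossing chords of this disc, so they are dual to a tree on the regions.

First pair each non-root region with the chord leading toward the root, in order of increasing distance from the root. Then pair each vertex with the first edge of its path, in order of decreasing path length. ∎

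## 5. Walls

**Lemma 4.** Every wall system $W$ is contained in a cellular one.

Suppose also that $W$ contains the boundary of a ball $B'$, and that all sheets over $B'$ are discs. Then the new walls can be chosen in any given neighbourhood of $\mathbb R^3\setminus\operatorname{int}B'$, using only the part of the diagram in that neighbourhood.

*Proof.* After adding a wall if necessary, $\Gamma\neq\emptyset$. Add a small sphere around the image of a point of each edge. Now $\Gamma$ has a vertex, and every edge lies under a wall or ends under one. This remains true as walls are added. It implies that every boundary circle of every sheet contains an edge lying under a wall.

If a sheet is not a disc, it contains a non-separating proper arc $\gamma$. Take $\gamma$ in general position, with its ends on edges lying under walls. Prolong it slightly, and add the boundary of a thin neighbourhood of $\pi(\gamma)$ as a wall.

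No point of $F$ lies above $\gamma$. So the new wall adds to $\Gamma$ a thin loop around $\gamma$, and small circles centred at the points under $\gamma$. Those points already lie on $\Gamma$. The effect is to cut one sheet along $\gamma$ and to cut some discs off the borders of sheets.

The sum of the first Betti numbers of the sheets therefore drops, and eventually all sheets are discs. Then $\Gamma$ is connected. Since it has a vertex, it has no closed edge.

For the second statement, skip the edges over $\operatorname{int}B'$ in the first step. The sheets over $B'$ then only have small discs cut off their borders. ∎

**Proposition 5.** If $W,W'$ are cellular, then $A(D,W)\sim A(D,W')$, with the same rules at the triple points of $D$.

*Proof.* After a small perturbation, Lemma 4 puts both systems inside a third cellular system. So assume $W\subset W'$, and call the cells of $W$ *old*.

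Each old sheet is a disc. The new graph in it has no component missing the boundary, because $W'$ is cellular. The new cells inside it have no upper labels. Lemma 3 therefore matches all of them except a root.

Each old edge is an arc. It is divided into edges $x_0,\dots,x_n$ by new crossings $q_1,\dots,q_n$. Append the pairs $(q_1,x_1),\dots,(q_n,x_n)$. The result is a matching, and its unmatched cells correspond bijectively to the old cells.

Pass to $\bar A$. By Lemma 2(b), the edges and vertices inside old sheets are null. For a null edge under a wall, (1) says
$$\langle u^+|=\langle u^-|,\qquad |u^+\rangle=|u^-\rangle.$$
So all pieces of an old sheet are identified.

At $q_j$, take $t$ to be the new wall. Then $q_j$, $\alpha$, $\alpha'$ and $z$ (if present) are null, and (3) says
$$\langle\beta|=\langle\beta'|,\qquad|\beta\rangle=|\beta'\rangle,\qquad e_\beta=e_{\beta'}.$$
So all pieces of an old edge are identified.

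With these identifications, the formulas of the unmatched cells are those of the old cells. Hence $\bar A=A(D,W)$, and Lemma 2(a) finishes the proof. ∎

## 6. Proof of Theorem B

Roseman's theorem [Ro] says that diagrams of isotopic surfaces are related by isotopies of $\mathbb R^3$ and seven local moves. We describe these by movies of tangle diagrams [CS2]. The numbering is that of [M], with II the move omitted there. Moves I–V replace a constant movie by the one described.

- **I.** Create a kink and remove it.
- **II.** Remove a kink and recreate it.
- **III.** Create two crossings by a second Reidemeister move and remove them.
- **IV.** Remove two such crossings and recreate them.
- **V.** Perform a third Reidemeister move and its inverse.
- **VI.** Pass a branch point through a sheet.
- **VII.** Pass a triple point through a sheet.

Each move takes place inside a ball $B$. The set $\pi^{-1}(B)$ consists of discs $\Delta_1,\dots,\Delta_r$, with $\Delta_i$ passing above $\Delta_j$ when $i<j$. The projection embeds these discs, except for one *singular* disc in each of I, II and VI. Followed through triple points, all double curves reach $\partial B$, except the arc created by I and the circle created by III.

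We add an eighth move: change the rule at one triple point. Here $B$ is a small ball around that point, and there are three embedded discs.

Let $D_1,D_2$ differ by one of these eight moves, with arbitrary rules inside $B$ and the same rules outside. By Lemma 4 and Proposition 5, it suffices to find one system $W$, cellular for both diagrams, with $A(D_1,W)\sim A(D_2,W)$.

**Step 1: isolate the move.** Let $B'$ be $B$ together with a thin collar, and take $\partial B'$ as a wall. For I and III, add a wall that meets $B'$ in the middle frame of the movie. It cuts the new double curve.

For both diagrams, every component of $\Gamma\cap\Delta_i$ now reaches $\partial\Delta_i$. So all sheets over $B'$ are discs. By Lemma 4 we can add walls disjoint from $B$ to obtain a system $W$ that is cellular for both.

For either diagram, let $L$ be the set of cells meeting $\pi^{-1}(B)$. It contains the labels of its members. Because $\partial B'$ is a wall, cells that are distinct in the picture over $B$ are distinct globally.

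**Step 2: match the cells of each disc.** The graph $\Gamma$ cuts each circle $\partial\Delta_i$ into *boundary arcs*, which are the same for both diagrams. Choose one on each circle, and call the sheet containing it the root of $\Delta_i$. If the projected circle crosses itself, choose the arc containing the upper points of its self-crossings. There is one such point in VI. There are two in II, and they lie on the same arc.

If $\Delta_i$ is embedded, its upper labels lie in higher discs. So Lemma 3 matches all its cells except the root.

For a singular disc, the following table does the same. The root is $a$. The edges $x,x'$ lie under the higher disc or the wall. The edges $y,y'$ lie under the singular disc itself, and $k,k'$ are branch points.

| Singular disc | Cells | Matching |
|---|---|---|
| II, no branch points | $y$ separates $a,a'$ and lies under $a$ | $(y,a')$ |
| II, two branch points | one sheet; $y,y'$ end at $k,k'$ | $(k,y),(k',y')$ |
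| VI, upper disc | one sheet; $y$ ends at $k$ | $(k,y)$ |
| VI, lower disc, no crossing | $x$ separates $a,a'$; $y$ ends at $k$ | $(x,a'),(k,y)$ |
| VI, lower disc, crossing $p$ | $y$ separates $a,a''$ and lies under $a$; $x$ separates $a,a'$; $x'$ separates $a'',a'$; $y'$ ends at $k$ | $(y,a''),(x,a'),(k,y'),(p,x')$ |
| I, crossing $p$ under the wall | $x$ and $x'$ separate $a,a'$; $y,y'$ end at $k,k'$ | $(x,a'),(k,y),(k',y'),(p,x')$ |

In the last two rows, $p$ has sides $x,x',y,y'$, and $x$ denotes the edge through the middle point of the triple point. Thus $z=x$, and $x'$ is a free side of $p$.

Concatenate these matchings from the highest disc to the lowest. No cell has a label in a lower disc, so the result is a matching. It covers all of $L$ except the roots.

**Step 3: compare the quotients.** By Lemma 2, $A(D_n,W)\sim\bar A_n$ for $n=1,2$. The algebra $\bar A_n$ is free on the generators indexed by the roots and the cells outside $L$. These generators are the same for both $n$.

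In $\bar A_n$ all edges of $L$ are null. Across each of them, (1) gives
$$\langle u^+|=-\langle u^-|N_o,\qquad\mu|u^+\rangle=-M_o|u^-\rangle. \tag{6}$$
These equations can be solved for either side of the edge.

Walk around $\partial\Delta_1$, then $\partial\Delta_2$, and so on, starting each time from the chosen arc. Whenever we cross an edge, $o$ is a wall, the root of the current disc, or a sheet containing a boundary arc of a higher disc. So (6) expresses the bra and ket of the sheet containing each boundary arc in terms of the roots. The expressions depend only on the picture on $\partial B$. They are therefore the same for both diagrams.

Now consider the formulas of a cell outside $L$. Each of its labels is of one of three kinds:

- a cell outside $L$, the same for both diagrams;
- an edge of $L$ for both diagrams, and so null in both quotients;
- a sheet of $L$, joined outside $B$ to the same boundary arc in both diagrams, and so given by the same expression in both quotients.

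Thus $\bar A_1$ and $\bar A_2$ have the same generators and the same differential. This proves Theorem B. ∎

## 7. Proof of Corollary C

If $D$ has no branch points, then $CR^{\varepsilon\delta}(D)=A^{\varepsilon\delta}(D,\emptyset)$. So the second assertion follows from Theorem B.

For existence, we use Giller's theorem that every orientable surface in $\mathbb R^4$ is isotopic to one that projects without branch points; see [CS1]. Start with such a diagram.

Let $\gamma\subset F$ be an arc in general position. View a thin strip around it as a movie of short transverse arcs. Let the short arc overlap itself by a second Reidemeister move at one end of $\gamma$, keep this shape along $\gamma$, and undo the move at the other end. This *wrinkle* is a small isotopy of $F$, and it creates no branch points. It adds to $\Gamma$ a thin loop running along $\gamma$, and it inserts a small self-overlap in each edge passing under $\gamma$.

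First make two wrinkles that cross, so that $\Gamma$ has a vertex. While some sheet is not a disc, wrinkle along a slightly prolonged non-separating proper arc of that sheet. As in Lemma 4, this lowers the sum of the first Betti numbers of the sheets. The process ends with a cellular diagram. ∎

**Remark.** Neither hypothesis of Corollary C can be dropped. The diagrams in Theorem A(1) have no branch points. Applying move I to a round sphere gives a cellular diagram with $\chi=1$. A cellular diagram of the sphere without branch points has $\chi=2$ by Euler's formula, so the values of $\chi^2-\chi$ differ.

## Appendix. The other three rules

These are the formulas of [M, §10] in our notation. The proof above uses only that they satisfy (S) and $\partial^2=0$. Put $f=\langle z|z\rangle-e_z$ and $Q=N_t|z\rangle\langle z|$.

**Rule $(+,-)$.**
$$\begin{aligned}
\partial\langle p|&=\langle\alpha|M_tN_m+\langle\alpha'|M_t-\mu\langle\beta|-\langle\beta'|M_t-\langle b^{+-}|H,\\
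\partial|p\rangle&=\mu^{-1}M_mN_t|\alpha\rangle+N_t|\alpha'\rangle-|\beta\rangle-N_t|\beta'\rangle-G|b^{+-}\rangle,\\
\partial e_p&=e_Y-e_X-\langle p|N_t|d\rangle+\langle b|N_m|p\rangle-\langle b|G|\beta'\rangle-\langle\alpha|HN_t|d\rangle-\langle b|Q|d\rangle\\
&\quad-\mu^{-1}\langle b|m\rangle e_z\langle m|b\rangle-\mu^{-2}\langle b|m\rangle(\partial e_z)\big(\langle m'|\alpha\rangle+\langle z|M_t|b\rangle\big).
\end{aligned}$$

**Rule $(+,+)$.**
$$\begin{aligned}
\partial\langle p|&=\mu\langle\alpha|M_t+\langle\alpha'|M_tM_m-\mu\langle\beta|M_m-\langle\beta'|M_{m'}M_t-\langle d|H,\\
\partial|p\rangle&=\mu^{-1}\big(N_t|\alpha\rangle+N_mN_t|\alpha'\rangle-N_m|\beta\rangle-N_tN_{m'}|\beta'\rangle\big)-G|d\rangle,\\
\partial e_p&=e_Y-e_X-\mu^{-1}\langle p|N_mN_t|d\rangle+\mu\langle b|p\rangle-\langle b|Q|d\rangle\\
&\quad+\big(\mu^{-1}\langle\beta'|M_{m'}-\langle\alpha|\big)HN_t|d\rangle+\mu^{-1}\langle d|m'\rangle f\langle m|N_t|d\rangle.
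\end{aligned}$$

**Rule $(-,+)$.**
$$\begin{aligned}
\partial\langle p|&=\mu\langle\alpha|+\langle\alpha'|M_{m'}-\langle\beta|M_mN_t-\langle\beta'|M_{m'}-\langle b^{-+}|G,\\
\partial|p\rangle&=|\alpha\rangle+N_{m'}|\alpha'\rangle-\mu^{-1}M_tN_m|\beta\rangle-N_{m'}|\beta'\rangle-H|b^{-+}\rangle,\\
\partial e_p&=e_Y-e_X-\big(\langle p|+\langle\beta|G\big)N_{m'}|d\rangle+\mu^{-1}\langle b|N_mN_tM_{m'}\big(|p\rangle+\mu^{-1}H|\beta\rangle\big)\\
&\quad+\mu^{-1}\langle b|N_mG\big(N_{m'}|\beta'\rangle-|\alpha\rangle\big)+\langle b|\Omega|b\rangle,
\end{aligned}$$
where
$$\Omega=\mu^{-1}\Big(\big(|m\rangle\langle z|m'\rangle+N_t|z\rangle\big)\partial f-|m\rangle f\Big)\langle m|-\mu^{-2}N_mQM_t.$$

In each case $\partial^2=0$ follows by substituting (1), (5) and the following consequences of (1):
$$N_mG+GM_{m'}=-\mu^{-1}|m\rangle(\partial e_z)\langle m'|,\qquad HN_m+M_{m'}H=-|m'\rangle(\partial f)\langle m|,$$
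$$\partial Q=-\mu G-N_tHN_t,\qquad\partial\Omega=\mu^{-1}N_mGM_t-\mu^{-2}N_mN_tM_{m'}HM_m.$$
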